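\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wU}{\widehat{U}}
\newcommand{\tU}{\widetilde{U}}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}
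\allowdisplaybreaks

\title{Complexity of backward stochastic differential equations\\ with Lipschitz drivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many evaluations of the coefficients a randomized algorithm needs in order to compute the initial value of a Markovian backward stochastic differential equation (BSDE) with accuracy $\ve$. Under the usual Lipschitz conditions, with constants independent of the dimension, we prove that no algorithm has a cost polynomial in the dimension and $1/\ve$. This is so already for the driver $|z|$, one Brownian motion and a Gaussian forward process. When the state dimension is at least $1/\ve$ and the noise dimension is at most $1/\ve$, the logarithm of the optimal cost has the exact order $(\log\ve^{-1})^2/\log\log\ve^{-1}$. In contrast, if the driver has a H\"older continuous derivative in $(y,z)$ and the noise dimension is fixed, then polynomially many evaluations suffice, uniformly in the state dimension. None of these results assumes ellipticity.
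\end{abstract}

\noindent\textbf{Keywords:} Backward stochastic differential equations; curse of dimensionality; information-based complexity; nested Monte Carlo methods; $L^2$-time regularity.\\
\textbf{2020 Mathematics Subject Classification}: 65C30; 65Y20; 60H10; 68Q17.

\section{Introduction}

Since the work of Pardoux and Peng \cite{PP90}, backward stochastic differential equations (BSDEs) have been a standard language for stochastic control, semilinear PDEs and nonlinear pricing. Their Markovian form is
\begin{align}
X(t)&=\int_0^t b(s,X(s))\rd s+\int_0^t\sigma(s,X(s))\rd W(s),\label{SDE}\\
Y(t)&=\psi(X(T))+\int_t^T g(s,X(s),Y(s),Z(s))\rd s-\int_t^T Z(s)\rd W(s),\quad t\in[0,T].\label{BSDE}
\end{align}
Here $W$ is a $d$-dimensional Brownian motion, $X$ takes values in $\real^n$, $Y$ is real, and $g$ is called the driver. If $g$ is convex in $(y,z)$, then $Y(0)$ is the value of a drift control problem. See \cite{EPQ97,Zh17} for the general theory.

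The time discretization of \eqref{SDE}--\eqref{BSDE} is well understood. Zhang \cite{Zh04} and Bouchard and Touzi \cite{BT04} obtained the order $1/2$, and the result of \cite{Zh04} needs only Lipschitz coefficients. The resulting schemes contain nested conditional expectations. These are commonly computed by regression \cite{GLW05,BD07}, whose cost for Lipschitz data grows exponentially in $n$. A method is said to \emph{overcome the curse of dimensionality} if it attains accuracy $\ve$ at a cost polynomial in the dimension and $1/\ve$. This is polynomial tractability in the sense of \cite{NW08}.

Multilevel Picard methods \cite{EHJK21,HJKNW20} achieve this for several classes of equations. For drivers independent of $z$, Hutzenthaler, Jentzen, Kruse and Nguyen \cite{HJKN20,HJKN23} obtained polynomial cost, and \cite{HJKN20} allows a general Lipschitz forward equation without ellipticity. For drivers depending on $z$, Hutzenthaler, Jentzen and Kruse \cite{HJK22} treated the heat equation, and Neufeld, Nguyen and Wu \cite{NNW25} treated nondegenerate diffusions. Both works rely on the Bismut--Elworthy--Li formula, which is not available for degenerate noise. Hutzenthaler and Nguyen \cite{HN25} showed that multilevel Picard approximations suffer from the curse of dimensionality for a particular Hamilton--Jacobi--Bellman equation. That result concerns one family of algorithms. As far as we know, the following question has remained open:
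\begin{quote}
Does \emph{any} algorithm overcome the curse of dimensionality for \eqref{SDE}--\eqref{BSDE} under the standard Lipschitz conditions?
\end{quote}

We answer it in the negative and determine the order of the logarithm of the optimal cost. Cost means the number of evaluations of the coefficients. The results are as follows.
\begin{itemize}
\item Put $K=\min\{n,1/\ve\}$. For large $K$, every randomized algorithm with accuracy $\ve$ needs at least
\[
\exp\Big(\frac{(\log K)^2}{400\log\log K}\Big)
\]
evaluations. This holds even if $d=1$, $b=0$, $\sigma$ depends only on time and $g=|z|$ (Theorem \ref{Thm_lower}).
\item For all bounded Lipschitz data, $(d/\ve)^{C\log\ve^{-1}/\log\log\ve^{-1}}$ evaluations suffice, whatever $n$ is (Theorem \ref{Thm_upper}). The two bounds match up to the constant in the exponent when $d\le1/\ve\le n$ (Corollary \ref{Cor_sharp}).
\item If $g$ has a H\"older continuous derivative in $(y,z)$, then $d^{\,C\log\log\ve^{-1}}\ve^{-C}$ evaluations suffice (Theorem \ref{Thm_smooth}). For fixed $d$ this overcomes the curse in the state dimension.
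\end{itemize}
The driver $|z|$ describes the worst-case expectation over drifts in $[-1,1]$, as in Chen and Epstein \cite{CE02}. Thus the obstruction is present in one of the simplest control problems.

Our starting point is an idea of Hamaguchi and Taguchi \cite{HT21}. They studied backward stochastic Volterra integral equations whose driver contains a martingale integrand $Z(s,t)$ with transposed arguments. They replaced such an equation by a finite triangular system of BSDEs, and controlled the transposed term by It\^o's isometry combined with an exponential weight. An ordinary BSDE contains the same structure. If $\zeta_T(\cdot)$ and $\zeta(s,\cdot)$ are the martingale integrands of the terminal value and of the driver at time $s$, then
\[
Z(t)=\zeta_T(t)+\int_t^T\zeta(s,t)\rd s .
\]
Their argument shows that each level of a nested Monte Carlo method gains a factor of order $\gamma^{-1/2}$, uniformly in the mesh and the dimension, while the price $e^{\gamma T}$ of the weight is paid only once. A depth of order $\log\ve^{-1}/\log\log\ve^{-1}$ is therefore enough. For exact Picard iterations this rate is known and sharp \cite{HKN22}.

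The lower bound shows that this depth cannot be avoided. We construct a triangular system of $J$ discrete BSDEs in which one bit of information passes from each block to the preceding one through the term $|Z|$. Each block keeps a fraction at least $J^{-2}$ of the signal and multiplies the number of necessary evaluations by a power of $n$. The tools for this part come from other fields. The recursion is modelled on the recursive Fourier sampling problem of Bernstein and Vazirani \cite{BV97}. Distributions with equal marginals of low order, and their behavior under composition, appear in \cite{Sh13,BIVW16}. Moment matching for the absolute value is due to \cite{LNS99,CL11}. The controlled coin tosses are the sources of Santha and Vazirani \cite{SV86}. For the third result we nest Newton steps in place of Picard steps. Newton's method for BSDEs was studied by Taguchi and Tsuchiya \cite{TT21}.

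Section \ref{sec_pre} fixes the assumptions and the model of computation, and gives the basic inequalities. Section \ref{sec_MC} analyzes the nested Monte Carlo methods. Section \ref{sec_hard} constructs the hard terminal conditions. In Section \ref{sec_main} we state and prove the main results. The Appendix proves an $L^2$-time regularity estimate with dimension-free constants.

\section{Preliminaries}\label{sec_pre}

\subsection{Notation}

Vectors and matrices carry the Euclidean (Frobenius) norm. We regard $u=(y,z)$ and $U=(Y,Z)$ as row vectors in $\real^{1+d}$. Let $(\cF_t)$ be the augmented filtration of $W$ and put $\e_t=\e[\,\cdot\,|\cF_t]$. Auxiliary random variables independent of $W$ are averaged out by $\e_t$.

Fix $T>0$ and $L,M\ge1$. The letter $C$ denotes constants that depend only on $L$ and $T$, and $C_\mu$ may also depend on $\mu$. \emph{No constant depends on $n$ or $d$.} We use the following assumptions.
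\begin{itemize}
\item[$(\mathrm H)$] The functions $b$, $\sigma$, $\psi$ and $g(\cdot,\cdot,0)$ are bounded by $M$. Each of $b,\sigma,\psi,g$ is $L$-Lipschitz in $x$, and $g$ is $L$-Lipschitz in $u$. Each of $b,\sigma,g$ changes by at most $M|t-t'|^{1/2}$ when $t$ is replaced by $t'$.
\item[$(\mathrm H)'$] In addition to $(\mathrm H)$, $g$ is differentiable in $u$, and for a given $\alpha\in(0,1]$,
\[
|\nabla_ug(t,x,u)-\nabla_ug(t,x,u')|\le L|u-u'|^\alpha .
\]
\end{itemize}
Let $\cC_{n,d}$ and $\cC'_{n,d}$ be the corresponding classes of coefficients.

\begin{defi}
An \emph{algorithm} evaluates the coefficients at finitely many points and then returns a real number. The points, the decision to stop and the output are measurable functions of auxiliary random numbers and of the earlier answers. For $\cC'_{n,d}$ it may also evaluate $\nabla_ug$. All other computations are free. For a class $\cC$, let $\comp(\ve;\cC)$ be the infimum of the numbers $q$ for which some algorithm, on every element of $\cC$, makes at most $q$ evaluations in expectation and approximates $Y(0)$ with root mean square error at most $\ve$.
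\end{defi}

The meshes used by our algorithms are uniform, with step $T$ divided by a power of two. We write $\pi=\{t_0,\dots,t_N\}$ for a fine mesh with step $h$, and $\Delta W_k=W(t_{k+1})-W(t_k)$. For a coarser mesh $\rho=\{s_l\}\subset\pi$ with step $H$, put
\[
\chi_l=\big(1,\;H^{-1}(W(s_{l+1})-W(s_l))^\top\big)\in\real^{1+d}.
\]

\subsection{A priori estimates for BSDEs}

We use the following standard estimate \cite{EPQ97,Zh17}. Applied to the difference of two solutions, it gives the usual stability estimate.

\begin{lemm}\label{Lem_apriori}
Let $\xi\in L^2(\cF_T)$. Let $f(s,u)$ be progressively measurable and $L$-Lipschitz in $u$, with $\int_0^T|f(s,0)|\rd s\in L^2$. The BSDE with terminal value $\xi$ and driver $f$ has a unique square integrable solution, and for every $t$,
\[
\e_t\Big[\sup_{s\ge t}|Y(s)|^2+\int_t^T|Z(s)|^2\rd s\Big]\le C\,\e_t\Big[\xi^2+\Big(\int_t^T|f(s,0)|\rd s\Big)^2\Big].
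\]
\end{lemm}

Define the Euler scheme by $X_0=0$ and $X_{k+1}=X_k+b(t_k,X_k)h+\sigma(t_k,X_k)\Delta W_k$. Put
\[
\Psi=\psi(X_N),\qquad G(s,u)=g(t_k,X_k,u)\quad\text{for }s\in[t_k,t_{k+1}).
\]
Let $U^\pi=(Y^\pi,Z^\pi)$ solve the continuous-time BSDE with terminal value $\Psi$ and driver $G$. Given $\rho\subset\pi$, put $\overline U_l=\e_{s_l}[Y^\pi(s_{l+1})\chi_l]$.

\begin{lemm}\label{Lem_reg}
Assume $(\mathrm H)$. Then $|Y(0)-Y^\pi(0)|\le CM\sqrt h$. There is a number $\Lambda=CM$ such that $|U^\pi|\le\Lambda$ and $|\overline U_l|\le\Lambda$. Moreover, for every $i$,
\begin{equation}\label{eq_reg}
\sum_{l\ge i}\e_{s_i}\int_{s_l}^{s_{l+1}}|U^\pi(s)-\overline U_l|^2\rd s\le CM^2H .
\end{equation}
\end{lemm}

\begin{proof}
See the Appendix.
\end{proof}

\subsection{A Gronwall-like inequality}

The next lemma adapts the central step of \cite[Lemma 2.3]{HT21}. The variables $\xi_k$ need not be adapted.

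\begin{lemm}\label{Lem_Gron}
For square integrable real random variables $\xi_k$, every $\gamma>0$ and every $i$,
\[
\sum_{l\ge i}He^{\gamma s_l}\,\e_{s_i}\Big|\e_{s_l}\Big[\chi_l\sum_{k>l}H\xi_k\Big]\Big|^2
\le\frac{T+1}{\gamma}\sum_{k>i}He^{\gamma s_k}\,\e_{s_i}[\xi_k^2].
\]
\end{lemm}

\begin{proof}
Put $\zeta_{k,l}=\e_{s_l}[\xi_k\chi_l]$. The products of a component of $W(s_{l+1})-W(s_l)$ with $\cF_{s_l}$-measurable variables form mutually orthogonal subspaces, indexed by $l$ and the component. We apply Bessel's inequality to the last $d$ coordinates of $\zeta_{k,l}$ and Jensen's inequality to the first. This gives
\[
\sum_{l\ge i}H\,\e_{s_i}|\zeta_{k,l}|^2\le(T+1)\,\e_{s_i}[\xi_k^2].
\]
Since $\sum_{k>l}He^{-\gamma s_k}\le\gamma^{-1}e^{-\gamma s_l}$, the Cauchy--Schwarz inequality yields
\[
e^{\gamma s_l}\Big|\sum_{k>l}H\zeta_{k,l}\Big|^2\le\frac1\gamma\sum_{k>l}He^{\gamma s_k}|\zeta_{k,l}|^2 .
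\]
Multiply by $H$, take $\e_{s_i}$, sum over $l\ge i$ and exchange the two sums.
\end{proof}

\section{Nested Monte Carlo approximations for general BSDEs}\label{sec_MC}

In this section we assume $(\mathrm H)$ and fix the fine mesh $\pi$.

\begin{defi}
An \emph{estimator} $\wU$ on $\rho\subset\pi$ is a randomized routine that receives an index $l$ and the increments $\Delta W_k$ with $t_k<s_l$, and returns $\wU_l\in\real^{1+d}$ with $|\wU_l|\le\Lambda$. We call its internal random numbers \emph{seeds}. Calling it along $W$ at all points of $\rho$, with independent seeds, gives the step process $\wU(s)=\wU_l$, $s\in[s_l,s_{l+1})$. We put
\[
\err(\wU)^2=M^{-2}\max_i\,\esssup\,\e_{s_i}\int_{s_i}^T|\wU(s)-U^\pi(s)|^2\rd s,
\]
and denote by $\cost(\wU)$ the maximal number of evaluations made in one call.
\end{defi}

We now build a new estimator from an old one. Let $\tU$ be an estimator on a mesh $\widetilde\rho$ with step $\widetilde H$. Let $\widetilde\rho\subset\rho\subset\pi$, and let $R\ge1$ be an integer. Choose
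\[
A(s)=0\quad\text{(\emph{Picard step})}\qquad\text{or}\qquad A(s)=\nabla_uG(s,\tU(s))\quad\text{(\emph{Newton step})},
\]
and put $c(s)=G(s,\tU(s))-A(s)\cdot\tU(s)$. On $[t_k,t_{k+1})$ these processes have constant values $A_k=(A^y_k,A^z_k)$ and $c_k$. They satisfy $|A_k|\le L$ and $|c_k|\le CM$. For fixed seeds of $\tU$, let $U'=(Y',Z')$ solve
\[
Y'(t)=\Psi+\int_t^T\{c(s)+A(s)\cdot U'(s)\}\rd s-\int_t^TZ'(s)\rd W(s).
\]
If $s_{l+1}=t_p$, define
\[
\Xi_l=\Gamma_N\Psi+\sum_{k=p}^{N-1}\Gamma_kc_k\int_0^he^{A^y_ks}\rd s,\qquad
\Gamma_k=\prod_{j=p}^{k-1}\exp\big\{(A^y_j-\tfrac12|A^z_j|^2)h+A^z_j\Delta W_j\big\}.
\]
Condition on $\cF_{s_{l+1}}$ and the seeds. By the explicit formula for linear BSDEs, $\Xi_l$ then has mean $Y'(s_{l+1})$. Its second moment is at most $CM^2$, because that of $\Gamma_k$ is at most $e^{(2L+L^2)T}$.

The new estimator $\wU$ on $\rho$ works as follows. Given the increments before $s_l$, it produces $R$ conditionally independent copies of $\Xi_l\chi_l$, each with fresh increments after $s_l$ and fresh seeds for $\tU$. It returns their mean, projected onto the ball of radius $\Lambda$.

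\begin{lemm}\label{Lem_step}
Put $D=Y'-Y^\pi$. For all weights $0\le w_l\le w$ and every $i$,
\begin{equation}\label{eq_step}
\sum_{l\ge i}w_l\,\e_{s_i}\!\int_{s_l}^{s_{l+1}}\!|\wU-U^\pi|^2\rd s
\le2\sum_{l\ge i}Hw_l\,\e_{s_i}\big|\e_{s_l}[D(s_{l+1})\chi_l]\big|^2+CwM^2\Big(H+\frac d{HR}\Big).
\end{equation}
Furthermore,
\begin{equation}\label{eq_cost}
\cost(\wU)+5N\le\frac{2RT}{\widetilde H}\big(\cost(\tU)+5N\big).
\end{equation}
\end{lemm}

\begin{proof}
We have $\e_{s_l}[\Xi_l\chi_l]-\overline U_l=\e_{s_l}[D(s_{l+1})\chi_l]$ and $\e_{s_l}|\Xi_l\chi_l|^2\le CM^2(1+d/H)$. The projection does not increase the distance to $\overline U_l$. Hence
\[
\e_{s_l}|\wU_l-\overline U_l|^2\le\big|\e_{s_l}[D(s_{l+1})\chi_l]\big|^2+\frac{CM^2d}{HR}.
\]
Together with \eqref{eq_reg}, this proves \eqref{eq_step}. One copy of $\Xi_l$ needs at most $5N$ direct evaluations and $T/\widetilde H$ calls of $\tU$, which gives \eqref{eq_cost}.
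\end{proof}

For $0<\delta<1$ with $\delta^3\le T$, let $\rho(\delta)$ be the coarsest mesh whose step $H(\delta)$ is at most $\delta^3$. Put $R(\delta)=\lceil2d\delta^{-6}\rceil$. Since $H(\delta)>\delta^3/2$,
\begin{equation}\label{eq_param}
H(\delta)+\frac d{H(\delta)R(\delta)}\le2\delta^3,\qquad\frac{2R(\delta)T}{H(\delta)}\le Cd\,\delta^{-9}.
\end{equation}

\begin{prop}\label{Prop_Picard}
There is $\delta_*>0$, depending only on $L$ and $T$, with the following property. If $\delta\le\delta_*$ and $\pi\supset\rho(\delta)$, then there is an estimator $\wU$ on $\rho(\delta)$ with
\[
\err(\wU)\le\delta,\qquad\cost(\wU)+5N\le5N(Cd\,\delta^{-9})^{J},\qquad J\le\frac{C\log\delta^{-1}}{\log\log\delta^{-1}} .
\]
\end{prop}

\begin{proof}
Let $J\ge2$ be the least integer with $J^{-J}\le\delta^3$. It satisfies the stated bound. Start from the zero estimator and perform $J$ Picard steps with $\widetilde\rho=\rho=\rho(\delta)$ and $R=R(\delta)$. The cost bound follows from \eqref{eq_cost} and \eqref{eq_param}.

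In one Picard step,
\[
\e_{s_l}[D(s_{l+1})\chi_l]=\e_{s_l}\Big[\chi_l\sum_{k>l}H\xi_k\Big],\qquad
\xi_k=\frac1H\int_{s_k}^{s_{k+1}}\{G(s,\tU(s))-G(s,U^\pi(s))\}\rd s,
\]
and $H\xi_k^2\le L^2\int_{s_k}^{s_{k+1}}|\tU-U^\pi|^2\rd s$. Fix $i$, take $\gamma=2(T+1)L^2J$, and let $a(\wU)$ be the left-hand side of \eqref{eq_step} with $w_l=e^{\gamma s_l}$. Lemmas \ref{Lem_Gron} and \ref{Lem_step} give
\[
a(\wU)\le J^{-1}a(\tU)+Ce^{\gamma T}M^2\delta^3 .
\]
The zero estimator satisfies $a(0)\le Ce^{\gamma T}M^2$. After $J$ steps we therefore have $\err(\wU)^2\le Ce^{CJ}\delta^3$. Since $J=o(\log\delta^{-1})$, this is at most $\delta^2$ for small $\delta$.
\end{proof}

A Newton step improves the accuracy by a power. The essential supremum in the definition of $\err$ is needed for this.

\begin{prop}\label{Prop_Newton}
Assume $(\mathrm H)'$. There is $\delta_0\in(0,\delta_*]$, depending only on $L,M,T,\alpha$, with the following property. Let $\delta\le\delta_0$, $\delta'=\delta^{1+\alpha/2}$ and $\pi\supset\rho(\delta')$. Let $\tU$ be an estimator on $\rho(\delta)$ with $\err(\tU)\le\delta$. Then one Newton step with $\rho=\rho(\delta')$ and $R=R(\delta')$ gives $\err(\wU)\le\delta'$.
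\end{prop}

\begin{proof}
Put $V=Z'-Z^\pi$ and $r=G(\cdot,U^\pi)-G(\cdot,\tU)-A\cdot(U^\pi-\tU)$. Then
\begin{equation}\label{eq_D}
D(t)=\int_t^T\{A\cdot(D,V)-r\}\rd s-\int_t^TV\rd W,\qquad|r|\le L|U^\pi-\tU|^{1+\alpha}\le C_M .
\end{equation}
Let $\mathcal G_t$ be generated by $\cF_t$ and the seeds used at the points of $\rho(\delta)\cap[0,t]$. Let $t^+$ be the first point of $\rho(\delta)$ strictly after $t$. The seeds used from $t^+$ on are independent of $W$ and of the earlier seeds. By the tower property and H\"older's inequality,
\[
\e\Big[\int_t^T|r|\rd s\,\Big|\,\mathcal G_t\Big]\le C_MH(\delta)+\esssup\,\e_{t^+}\!\int_{t^+}^T|r|\rd s\le C_M\delta^{1+\alpha}.
\]
The process $r$ is $(\mathcal G_t)$-adapted. Using the last bound twice, we get for every $t$
\[
\e_t\Big(\int_t^T|r|\rd s\Big)^2=2\,\e_t\int_t^T|r(s)|\,\e\Big[\int_s^T|r(s')|\rd s'\,\Big|\,\mathcal G_s\Big]\rd s\le C_M\delta^{2+2\alpha}.
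\]
Apply Lemma \ref{Lem_apriori} to \eqref{eq_D} for fixed seeds, and then average over the seeds. This gives
\[
\e_t\Big[\sup_{s\ge t}D(s)^2+\int_t^T|V|^2\rd s\Big]\le C_M\delta^{2+2\alpha}.
\]
By \eqref{eq_D} and It\^o's isometry, the last two bounds imply
\[
\sum_{l\ge i}\e_{s_i}|D(s_{l+1})-D(s_l)|^2\le C_M\delta^{2+2\alpha}.
\]
We may subtract $D(s_l)$ from $D(s_{l+1})$ without changing the last $d$ coordinates of $\e_{s_l}[D(s_{l+1})\chi_l]$. Bessel's inequality then yields
\[
H\big|\e_{s_l}[D(s_{l+1})\chi_l]\big|^2\le H\,\e_{s_l}[D(s_{l+1})^2]+\e_{s_l}|D(s_{l+1})-D(s_l)|^2 .
\]
Now \eqref{eq_step} with $w_l=1$ gives
\[
\err(\wU)^2\le C_M\big(\delta^{2+2\alpha}+(\delta')^3\big)\le C_M\delta^\alpha(\delta')^2 .
\]
Choose $\delta_0$ so that $C_M\delta_0^\alpha\le1$.
\end{proof}

\begin{lemm}\label{Lem_out}
Suppose that $\err(\wU)\le\delta<1$ and $h\le\delta^2$. The mean of $\lceil\delta^{-2}\rceil$ independent copies of $\Psi+\int_0^TG(s,\wU(s))\rd s$ approximates $Y(0)$ with root mean square error at most $CM\delta$. It needs at most $2\delta^{-2}N(\cost(\wU)+5)$ evaluations.
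\end{lemm}

\begin{proof}
The integral is a finite sum. Each copy is bounded by $CM$, and its mean differs from $Y^\pi(0)$ by at most $L\sqrt T\,M\delta$. Now use Lemma \ref{Lem_reg}.
\end{proof}

\section{Indistinguishable terminal conditions for discrete BSDEs}\label{sec_hard}

Let $J$ be an integer, which we take large depending only on $T$. In this section we put
\begin{equation}\label{eq_J}
m=J^{6J},\qquad B=J\sqrt m=J^{3J+1},\qquad h=\frac T{Jm},
\end{equation}
and fix $\beta\in[\sqrt h/3,\sqrt h]$. In particular, $\beta\le1/3$. The constants of this section depend only on $T$.

For $k\le Jm$, let $\Omega_k=\{-1,1\}^k$, and write $x_{<j}=(x_1,\dots,x_{j-1})$. Let $\|\cdot\|$ be the $L^2$-norm for the uniform distribution. Let $\mathcal Q_k$ be the set of laws on $\Omega_k$ whose density with respect to the uniform distribution is
\[
\prod_{j=1}^k\big(1+q_j(x_{<j})x_j\big),\qquad|q_j|\le\beta .
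\]
Thus $q_j$ is the conditional mean of $x_j$. For $F:\Omega_k\to\real$, define
\[
\cV(F)=\max_{Q\in\mathcal Q_k}E_Q[F].
\]
By backward induction the maximum is attained with $q_j=\pm\beta$, and $\cV(F)$ is computed by the recursion
\[
y=\frac{y_++y_-}2+\beta\Big|\frac{y_+-y_-}2\Big|,
\]
where $y_\pm$ are the values at the two successors of a node. This is a discrete BSDE with driver $|z|$. For $c\in\real$, $r\ge0$ and any splitting of the coordinates into a first and a second group,
\begin{equation}\label{eq_V1}
\cV(c+rF)=c+r\cV(F),\qquad\cV(F)=\cV\big(x\mapsto\cV(F(x,\cdot))\big).
\end{equation}
The density of $Q\in\mathcal Q_k$ has second moment at most $(1+\beta^2)^k$. Hence
\begin{equation}\label{eq_V2}
|\cV(F)-\cV(F')|\le\max_{Q\in\mathcal Q_k}\big|E_Q[F-F']\big|\le e^{kh/2}\|F-F'\|,\qquad kh\le T .
\end{equation}

\begin{lemm}\label{Lem_mu}
There are symmetric probability measures $\mu^+,\mu^-$ on $\real$ with finite sixth moments, whose characteristic functions coincide on $[-1,1]$, and whose absolute moments $a^\pm=\int|\theta|\,\mu^\pm(\mathrm d\theta)$ satisfy $a^+>a^-$.
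\end{lemm}

\begin{proof}
Let $w$ be the probability density proportional to $(\sin(\theta/8)/\theta)^8$. It has a finite sixth moment. Its characteristic function $\widehat w$ is proportional to the eightfold convolution of the indicator of $[-1/8,1/8]$. Thus $\widehat w\ge0$, and $\widehat w=0$ outside $(-1,1)$. Put $\mu^\pm(\mathrm d\theta)=(1\mp\cos2\theta)w(\theta)\rd\theta$. Then
\[
\widehat\mu^\pm(\tau)=\widehat w(\tau)\mp\tfrac12\{\widehat w(\tau-2)+\widehat w(\tau+2)\},
\]
which equals $\widehat w(\tau)$ for $|\tau|\le1$. In particular, both measures have mass one. The identity $|\theta|=\pi^{-1}\int_\real(1-\cos\tau\theta)\tau^{-2}\rd\tau$ gives
\[
a^+-a^-=\frac1\pi\int_\real\frac{\widehat w(\tau-2)+\widehat w(\tau+2)}{\tau^2}\rd\tau>0.\qedhere
\]
\end{proof}

We first construct one block. Under $\bP^\pm$, let $\theta_v$, $v\in\bigcup_{j<m}\Omega_j$, be independent with law $\mu^\pm$. Put
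\[
S(x)=\frac1B\sum_{j=1}^m\theta_{x_{<j}}x_j,\qquad x\in\Omega_m .
\]
Given $(\theta_v)$, let the \emph{labels} $\lambda(x)\in\{-1,1\}$, $x\in\Omega_m$, be independent with means $\sin S(x)$.

\begin{lemm}\label{Lem_block}
\begin{itemize}
\item[(i)] Any family of at most $B$ labels has the same joint law under $\bP^+$ and $\bP^-$.
\item[(ii)] There are $\bar v\in\real$ and $\kappa\in[J^{-2},1]$ such that $\bE^\pm|\cV(\lambda)-\bar v\mp\kappa|^2\le C/m$.
\end{itemize}
\end{lemm}

\begin{proof}
\emph{Proof of (i).} It is enough to compare
\[
\bE^\pm\prod_{x\in I}\lambda(x)=\bE^\pm\prod_{x\in I}\sin S(x)
\]
for $I\subset\Omega_m$ with $|I|\le B$. Expand the sines into exponentials. The right-hand side becomes a linear combination of products $\prod_v\widehat\mu^\pm(k_v/B)$, where the $k_v$ are integers with $|k_v|\le|I|\le B$. By Lemma \ref{Lem_mu}, these products do not depend on the sign.

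\emph{Proof of (ii).} Put $v^\pm=\bE^\pm\cV(\sin S)\in[-1,1]$, $\bar v=(v^++v^-)/2$ and $\kappa=(v^+-v^-)/2$. We proceed in three steps.

\emph{Step 1: the labels may be replaced by their means.} Given $(\theta_v)$, the variables $\zeta(x)=\lambda(x)-\sin S(x)$ are independent and centered, with variances at most one. Write
\[
\zeta(x)=\zeta_0+\sum_{j=1}^m\zeta_j(x_{<j})x_j ,
\]
where $\zeta_0$ is the average of $\zeta$, and $\zeta_j(x_{<j})$ is the average of $x_j\zeta(x)$ over $x_j,\dots,x_m$. Then $\bE^\pm[\zeta_0^2]\le2^{-m}$ and $\bE^\pm\|\zeta_j\|^2\le2^{-(m-j+1)}$. For $Q\in\mathcal Q_m$ we have $E_Q[\zeta]=\zeta_0+\sum_jE_Q[q_j\zeta_j]$. Hence, by \eqref{eq_V2},
\[
|\cV(\lambda)-\cV(\sin S)|\le|\zeta_0|+\beta e^{T/2}\sum_{j=1}^m\|\zeta_j\| .
\]
The $L^2(\bP^\pm)$-norm of the right-hand side is at most $2^{-m/2}+C\beta\le Cm^{-1/2}$.

\emph{Step 2: concentration.} Changing one variable $\theta_v$, $v\in\Omega_j$, by $\tau$ changes $\sin S$ by at most $|\tau|/B$, and only at the points that begin with $v$. This set has mass at most $((1+\beta)/2)^j\le(2/3)^j$ under every $Q\in\mathcal Q_m$. So $\cV(\sin S)$ changes by at most $(2/3)^j|\tau|/B$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM13} bounds the variance by half the sum of the mean square changes caused by resampling one variable. It gives
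\[
\bE^\pm|\cV(\sin S)-v^\pm|^2\le\frac C{B^2}\sum_{j\ge0}2^j\Big(\frac49\Big)^j\le\frac Cm .
\]

\emph{Step 3: the size of $\kappa$.} For fixed $x$, $BS(x)$ is a sum of $m$ independent symmetric variables. Thus $\bE^\pm[S(x)^6]\le Cm^3B^{-6}=CJ^{-6}$. Since $|\sin S-S|\le|S|^3$, \eqref{eq_V2} yields
\[
|v^\pm-\bE^\pm\cV(S)|\le CJ^{-3}.
\]
Put $\Sigma(x)=\sum_{j=1}^m|\theta_{x_{<j}}|$. For every $Q\in\mathcal Q_m$,
\[
E_Q[S]=\frac1B\sum_{j=1}^mE_Q[\theta_{x_{<j}}q_j(x_{<j})]\le\frac\beta BE_Q[\Sigma],
\]
with equality for $q_j(x_{<j})=\beta\sgn\theta_{x_{<j}}$. Therefore, by \eqref{eq_V2},
\[
\bE^\pm\Big|\cV(S)-\frac{\beta m}Ba^\pm\Big|\le\frac\beta Be^{T/2}\,\bE^\pm\|\Sigma-ma^\pm\|\le\frac{C\beta\sqrt m}B\le CJ^{-3}.
\]
Finally, $\beta m/B=\beta\sqrt m/J\ge\frac13\sqrt T\,J^{-3/2}$. For large $J$ we obtain
\[
2\kappa\ge\tfrac13(a^+-a^-)\sqrt T\,J^{-3/2}-CJ^{-3}\ge2J^{-2}.\qedhere
\]
\end{proof}

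Next we stack $J$ blocks. We define laws $\bP_k^\pm$ on functions $F:\Omega_{km}\to\{-1,1\}$ by induction. Under $\bP_0^\pm$, $F$ is the constant $\pm1$. Under $\bP_{k+1}^\pm$, first draw the labels $\lambda$ from $\bP^\pm$. Then draw the functions $F(x,\cdot)$, $x\in\Omega_m$, independently, from $\bP_k^+$ if $\lambda(x)=1$ and from $\bP_k^-$ if $\lambda(x)=-1$.

\begin{prop}\label{Prop_cascade}
\begin{itemize}
\item[(i)] The restriction of $F$ to any set of at most $B^J$ points has the same law under $\bP_J^+$ and $\bP_J^-$.
\item[(ii)] There is $c_J\in\real$ such that $\bE_J^\pm|\cV(F)-c_J\mp\kappa^J|\le CJ^{1-3J}$, whereas $\kappa^J\ge J^{-2J}$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Proof of (i).} We show that $\bP_k^+$ and $\bP_k^-$ agree on sets of fewer than $(B+1)^k$ points. For $k=0$ such a set is empty. Let $I\subset\Omega_m\times\Omega_{km}$ have fewer than $(B+1)^{k+1}$ points. Call $x\in\Omega_m$ heavy if the section $I_x$ has at least $(B+1)^k$ points. There are at most $B$ heavy $x$.

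Given $\lambda$, the restrictions of $F(x,\cdot)$ to $I_x$ are independent. If $x$ is not heavy, the induction hypothesis shows that the law of this restriction does not depend on $\lambda(x)$. So the law of $F|_I$ is determined by the joint law of the heavy labels. By Lemma \ref{Lem_block} (i), that law is the same for both signs.

\emph{Proof of (ii).} Put $c_0=0$ and $c_{k+1}=c_k+\kappa^k\bar v$. Let $e_k$ be the larger of the two norms $\|\cV(F)-c_k\mp\kappa^k\|_{L^2(\bP_k^\pm)}$, so that $e_0=0$. Under $\bP_{k+1}^\pm$,
\[
\cV(F(x,\cdot))=c_k+\kappa^k\lambda(x)+r(x),\qquad\bE_{k+1}^\pm[r(x)^2]\le e_k^2 .
\]
By \eqref{eq_V1} and \eqref{eq_V2},
\[
|\cV(F)-c_k-\kappa^k\cV(\lambda)|\le e^{T/(2J)}\|r\| .
\]
Lemma \ref{Lem_block} (ii) now gives $e_{k+1}\le e^{T/(2J)}e_k+Cm^{-1/2}$. Hence $e_J\le CJm^{-1/2}=CJ^{1-3J}$.
\end{proof}

\section{Main results}\label{sec_main}

\subsection{Statements of the main results}

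The first result is a lower bound for all algorithms.

\begin{theo}\label{Thm_lower}
There is $K_0$, depending only on $T$, such that for all $n,d\ge1$ and $\ve>0$ with $K=\min\{n,1/\ve\}\ge K_0$,
\[
\comp(\ve;\cC_{n,d})\ge\exp\Big(\frac{(\log K)^2}{400\log\log K}\Big).
\]
The bound holds already for a subclass in which only $\psi$ varies. In this subclass $b=0$, $g=|z|$, $\sigma$ depends only on time and has one nonzero column, and $\psi$ is bounded by one and $1$-Lipschitz for the maximum norm.
\end{theo}

The second result is an upper bound for the whole class.

\begin{theo}\label{Thm_upper}
There is $\ve_0>0$, depending only on $L$ and $T$, such that for all $n,d\ge1$ and $\ve\le\ve_0M$,
\[
\comp(\ve;\cC_{n,d})\le\Big(\frac{dM}\ve\Big)^{C\log(M/\ve)/\log\log(M/\ve)}.
\]
\end{theo}

The two theorems immediately give the following answer to the question in the Introduction.

\begin{cor}\label{Cor_sharp}
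For all sufficiently small $\ve$ and all $d\le1/\ve\le n$,
\[
\frac1{400}\,\frac{(\log\ve^{-1})^2}{\log\log\ve^{-1}}\le\log\comp(\ve;\cC_{n,d})\le C_M\frac{(\log\ve^{-1})^2}{\log\log\ve^{-1}} .
\]
In particular, there are no constants $c,p$ such that $\comp(\ve;\cC_{n,1})\le c\,(n/\ve)^p$ for all $n\ge1$ and $\ve\in(0,1)$.
\end{cor}

The third result shows that, for fixed $d$, the superpolynomial growth disappears under any H\"older condition on $\nabla_ug$.

\begin{theo}\label{Thm_smooth}
There are $\ve_1,p>0$, depending only on $L,M,T,\alpha$, such that for all $n,d\ge1$ and $\ve\le\ve_1$,
\[
\comp(\ve;\cC'_{n,d})\le d^{\,p\log\log\ve^{-1}}\,\ve^{-p}.
\]
\end{theo}

\begin{rem}
\begin{itemize}
\item[(i)] The algorithms behind Theorems \ref{Thm_upper} and \ref{Thm_smooth} use $O(nd)$ elementary operations and Gaussian samples per evaluation. Thus the upper bounds do not depend on free computation.
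\item[(ii)] Theorem \ref{Thm_lower} shows that the result of \cite{HJKN20} cannot be extended to all Lipschitz drivers depending on $z$. It also shows that nondegeneracy cannot simply be dropped from \cite{HJK22,NNW25}. Since $d=1$ is allowed, the choice of a norm for $z$, which is decisive in \cite{HN25}, plays no role here.
\item[(iii)] Two questions are not settled here. The first is whether polynomial cost is possible for the heat equation with a driver that is Lipschitz in $z$ for the Euclidean norm. The second is whether the factor $d^{\,p\log\log\ve^{-1}}$ in Theorem \ref{Thm_smooth} can be replaced by a power of $d$.
\end{itemize}
\end{rem}

\subsection{Embedding of the discrete BSDE}

Keep the parameters \eqref{eq_J}, and put $n_0=Jm=J^{6J+1}$ and $\eta=n_0^{-4}$. We take $n=n_0$, $d=1$, $b=0$ and $g=|z|$. Let $\sigma=(\sigma_1,\dots,\sigma_{n_0})^\top$, where
\[
\sigma_i(t)=\max\big\{0,\;\min\{t-(i-1)h,\;ih-t\}\big\}.
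\]
For $F:\Omega_{n_0}\to\{-1,1\}$, define
\[
\psi_F(x)=F(\sgn x_1,\dots,\sgn x_{n_0})\,\min\{\eta,|x_1|,\dots,|x_{n_0}|\},\qquad\sgn0=1 .
\]
Denote the resulting initial value by $Y_F(0)$. Let $\mathcal N$ be a standard normal variable, and put
\[
\beta=\p\big(|\mathcal N|\le\sqrt{3h}/2\big).
\]
Since $h\le1$, we have $\sqrt h/3\le\beta\le\sqrt h$, as required in Section \ref{sec_hard}.

\begin{lemm}\label{Lem_embed}
These coefficients satisfy $(\mathrm H)$ with $L=M=1$, and $\psi_F$ is $1$-Lipschitz for the maximum norm. Moreover, with $C$ depending only on $T$,
\[
|\eta^{-1}Y_F(0)-\cV(F)|\le Cn_0^{-3/4}.
\]
\end{lemm}

\begin{proof}
We have $|\sigma|\le h/2$ and $|\sigma(t)-\sigma(t')|\le\min\{|t-t'|,h\}\le|t-t'|^{1/2}$. The Lipschitz bound for $\psi_F$ is clear when $x$ and $x'$ have the same signs. Otherwise $x_ix_i'\le0$ for some $i$, and then $|\psi_F(x)|+|\psi_F(x')|\le|x_i-x_i'|$.

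For a progressively measurable process $a$ with $|a|\le1$, let $\p^a$ have the density $\exp(\int_0^Ta\rd W-\frac12\int_0^Ta^2\rd s)$. Then $W^a=W-\int_0^\cdot a\rd s$ is a Brownian motion under $\p^a$, and
\[
Y_F(0)=\e^a\Big[\psi_F(X(T))+\int_0^T(|Z|-aZ)\rd s\Big].
\]
The integral is nonnegative and vanishes for $a=\sgn Z$. Hence $Y_F(0)=\max_a\e^a[\psi_F(X(T))]$.

The $i$-th coordinate of $X(T)$ is
\[
X^i(T)=\int_0^T\sigma_i\rd W^a+\int_0^T\sigma_ia\rd s .
\]
Under $\p^a$, the first term is centered normal with variance $h^3/12$ and is independent of $\cF_{(i-1)h}$. The second term has modulus at most $h^2/4$. Since $(h^2/4)/\sqrt{h^3/12}=\sqrt{3h}/2$,
\[
\frac{1-\beta}2\le\p^a\big(X^i(T)\ge0\,\big|\,\cF_{(i-1)h}\big)\le\frac{1+\beta}2 .
\]
The two extremes are attained by taking $a=\pm1$ on $[(i-1)h,ih)$. So the law of $\sgn X(T)$ belongs to $\mathcal Q_{n_0}$, and every law with $q_j=\pm\beta$ arises in this way. Therefore
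\[
\max_a\e^a[F(\sgn X(T))]=\cV(F).
\]
The density of $\p^a$ has second moment at most $e^T$. Consequently,
\[
|\eta^{-1}Y_F(0)-\cV(F)|\le e^{T/2}\,\p\big(\min_i|X^i(T)|<\eta\big)^{1/2}\le C(n_0\eta h^{-3/2})^{1/2}\le Cn_0^{-3/4}.\qedhere
\]
\end{proof}

We can now prove the three theorems.

\begin{proof}[Proof of Theorem \ref{Thm_lower}]
Let $J$ be the largest integer with $J^{5(6J+1)}\le K$. Then $n\ge n_0$ and $\ve\le n_0^{-5}$. Use the coefficients above, padded with zero rows and columns in $\sigma$. The additional coordinates are ignored by $\psi_F$, so $Y_F(0)$ is unchanged.

Consider an algorithm with error at most $\ve$ and expected cost at most $q$ for every $F$. Let $\mathcal A$ be its output, and draw $F$ from $\bP_J^\pm$. Below, probabilities and expectations include the random numbers of the algorithm. By Lemma \ref{Lem_embed} and Proposition \ref{Prop_cascade} (ii), for large $J$,
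\begin{equation}\label{eq_close}
\bE_J^\pm\big|\eta^{-1}\mathcal A-c_J\mp\kappa^J\big|\le n_0^{-1}+Cn_0^{-3/4}+CJ^{1-3J}\le\tfrac18\kappa^J .
\end{equation}
Let $E^\pm$ be the event that the algorithm stops after at most $B^J$ evaluations and that $|\eta^{-1}\mathcal A-c_J\mp\kappa^J|<\kappa^J$. These two events are disjoint. By \eqref{eq_close} and Markov's inequality,
\[
\bP_J^\pm(E^\pm)\ge\tfrac78-qB^{-J}.
\]

One evaluation of $\psi_F$ is determined by one value of $F$, and the other coefficients do not depend on $F$. Fix the random numbers of the algorithm. Then $E^-$ is a disjoint union of events, one for each relevant sequence of answers, each of which prescribes $F$ at no more than $B^J$ points. Proposition \ref{Prop_cascade} (i) gives $\bP_J^-(E^-)=\bP_J^+(E^-)$. Hence
\[
1\ge\bP_J^+(E^+)+\bP_J^+(E^-)\ge\tfrac74-2qB^{-J},
\]
so that $q\ge\frac38B^J\ge J^{3J^2}$. As $K\to\infty$, we have $\log K=(30+o(1))J\log J$ and $\log\log K=(1+o(1))\log J$. Therefore
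\[
\log q\ge3J^2\log J=\Big(\frac1{300}+o(1)\Big)\frac{(\log K)^2}{\log\log K}.\qedhere
\]
\end{proof}

\begin{rem}
\begin{itemize}
\item[(i)] The function $\sigma$ is $1$-Lipschitz in time. Adding time as a state variable makes the example autonomous.
\item[(ii)] Since $X^i(T)=-\int_0^T\sigma_i'(s)W(s)\rd s$, the terminal value $\psi_F(X(T))$ is a bounded functional of the path of $W$ that is $1$-Lipschitz for the supremum norm. Its value at any path is determined by one value of $F$. The same proof therefore shows that the worst-case expectation of such functionals of a \emph{one-dimensional} Brownian motion cannot be computed with a number of evaluations polynomial in $1/\ve$.
\end{itemize}
\end{rem}

\begin{proof}[Proof of Theorem \ref{Thm_upper}]
Let $\delta=\ve/(CM)$, where $C$ is the constant in Lemma \ref{Lem_out}. Take $\pi=\rho(\delta)$, so that $h\le\delta^3$ and $N\le2T\delta^{-3}$. Proposition \ref{Prop_Picard} and Lemma \ref{Lem_out} give an algorithm with error at most $\ve$. It makes at most $(Cd\,\delta^{-9})^{J+1}$ evaluations, where $J\le C\log\delta^{-1}/\log\log\delta^{-1}$.
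\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_smooth}]
In this proof the constants may depend on $M$ and $\alpha$. Choose $\delta$ as in the preceding proof. We may assume that $\delta<\delta_0$. Put $\nu=1+\alpha/2$ and $\delta_j=\delta_0^{\nu^j}$, and let $j_*$ be the first index with $\delta_{j_*}\le\delta$. Then
\[
\delta_{j_*}\ge\delta^\nu,\qquad j_*\le C\log\log\ve^{-1}.
\]
Take $\pi=\rho(\delta_{j_*})$, so that $N\le C\delta^{-3\nu}$. Proposition \ref{Prop_Picard} gives an estimator on $\rho(\delta_0)$ with error at most $\delta_0$ and cost at most $CNd^{\,C}$. By Proposition \ref{Prop_Newton}, $j_*$ Newton steps reduce the error to at most $\delta$. By \eqref{eq_cost} and \eqref{eq_param}, they multiply the cost bound by at most
\[
\prod_{j=1}^{j_*}Cd\,\delta_j^{-9}\le(Cd)^{j_*}\,\delta^{-9\nu^2/(\nu-1)} .
\]
Lemma \ref{Lem_out} completes the proof.
\end{proof}

\appendix
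\section{Appendix: dimension-free $L^2$-time regularity}

We prove Lemma \ref{Lem_reg}. The method is that of \cite{Zh04}. To obtain constants free of $n$ and $d$, we estimate the gradient of the value function directly and do not use moments of the inverse Jacobian.

\begin{lemm}\label{Lem_A}
Assume $(\mathrm H)$. Let $(X,U)$ solve \eqref{SDE}--\eqref{BSDE}, started from an arbitrary $x\in\real^n$ at time $s_i$. Then $|U|\le CM$, and there are $\cF_{s_l}$-measurable variables $\vartheta_l$ with
\[
\sum_{l\ge i}\e\int_{s_l}^{s_{l+1}}|U(s)-\vartheta_l|^2\rd s\le CM^2H .
\]
\end{lemm}

\begin{proof}
Lemma \ref{Lem_apriori} gives $|Y|\le CM$. The optimal $\vartheta_l$ are given by an orthogonal projection, so both assertions are preserved under $L^2$-convergence of $U$. After mollifying in $(x,u)$, we may thus assume that the coefficients are smooth in these variables.

By It\^o's isometry and Gronwall's lemma, two solutions of \eqref{SDE} started from $x$ and $x'$ stay within $C|x-x'|$ of each other in $L^2$. By Lemma \ref{Lem_apriori}, the value function $v$, which satisfies $Y(t)=v(t,X(t))$, is therefore $C$-Lipschitz in $x$.

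We use the classical representation \cite{PP92}, \cite[Chapter 5]{Zh17}:
\[
Z=P\,\sigma(\cdot,X),\qquad P=\partial_xv(\cdot,X)=\nabla Y(\nabla X)^{-1}.
\]
Here, with $\sigma^j$ the columns of $\sigma$, the variational processes satisfy
\[
\mathrm d\nabla X=b_x\nabla X\rd t+\sum_j\sigma^j_x\nabla X\rd W^j,\quad
\mathrm d\nabla Y=-\Big(g_x\nabla X+g_y\nabla Y+\sum_jg_{z_j}\nabla Z^j\Big)\mathrm dt+\sum_j\nabla Z^j\rd W^j .
\]
In particular, $|P|\le C$ and $|Z|\le CM$. It\^o's formula gives $\mathrm dP=-\Phi\rd t+\sum_jQ^j\rd W^j$, where
\[
\Phi=Pb_x+\sum_jQ^j\sigma_x^j+g_x+g_yP+\sum_jg_{z_j}(Q^j+P\sigma_x^j).
\]
Assumption $(\mathrm H)$ implies $\sum_j|\sigma_x^j\xi|^2\le L^2|\xi|^2$ for all $\xi\in\real^n$. Testing $\Phi$ against unit vectors, we get $|\Phi|\le C(1+|Q|)$. It\^o's formula for the bounded process $|P|^2$, with localization, then yields $\e\int(|Q|^2+|\Phi|^2)\rd t\le C$. Hence
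\[
\sum_{l\ge i}\ \sup_{s\in[s_l,s_{l+1}]}\e|P(s)-P(s_l)|^2\le C .
\]

Take $\vartheta_l=(Y(s_l),P(s_l)\sigma(s_l,X(s_l)))$. For $s\in[s_l,s_{l+1}]$,
\[
|U(s)-\vartheta_l|\le|Y(s)-Y(s_l)|+M|P(s)-P(s_l)|+C\big(M\sqrt H+|X(s)-X(s_l)|\big).
\]
The increments of $X$ and $Y$ have second moments at most $CM^2H$. Squaring, integrating and summing proves the assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem_reg}]
We begin with the bounds on $U^\pi$. Lemma \ref{Lem_apriori} gives $|Y^\pi|\le CM$. We have $Y^\pi(t_k)=v_k(X_k)$ for deterministic functions $v_k$. One Euler step multiplies the mean square distance between two schemes by at most $1+Ch$. So $v_k$ is $C$-Lipschitz, by Lemma \ref{Lem_apriori}.

Given $X_k=x$, the equation on $[t_k,t_{k+1}]$ is a Markovian BSDE with forward process $W-W(t_k)$. Its driver does not depend on this process, and its terminal function
\[
w\mapsto v_{k+1}\big(x+b(t_k,x)h+\sigma(t_k,x)w\big)
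\]
is $CM$-Lipschitz. Its value function is therefore $CM$-Lipschitz. The representation above, again after mollification, gives $|Z^\pi|\le CM$. In particular, $|G(s,U^\pi(s))|\le CM$.

Put $U^\circ_l=H^{-1}\e_{s_l}\int_{s_l}^{s_{l+1}}U^\pi\rd s$. By the equation for $Y^\pi$, the first coordinate of $U_l^\circ-\overline U_l$ is bounded by $CMH$. Its other coordinates form the vector
\[
H^{-1}\,\e_{s_l}\Big[(W(s_{l+1})-W(s_l))^\top\int_{s_l}^{s_{l+1}}G(s,U^\pi(s))\rd s\Big],
\]
whose norm is at most $CM\sqrt H$ by Bessel's inequality. Thus $|U_l^\circ-\overline U_l|\le CM\sqrt H$ and $|\overline U_l|\le CM$.

Finally, let $(X^*,U^*)$ solve \eqref{SDE}--\eqref{BSDE}, started at time $s_i$ from the current value of the Euler scheme. It\^o's isometry and Gronwall's lemma give
\[
\e_{s_i}|X^*(s)-X_k|^2\le CM^2h\qquad\text{for }s_i\le t_k\le s\le\min\{t_k+h,T\}.
\]
By Lemma \ref{Lem_apriori},
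\[
|Y^*(s_i)-Y^\pi(s_i)|^2+\e_{s_i}\int_{s_i}^T|U^*-U^\pi|^2\rd s\le CM^2h .
\]
For $i=0$ this gives the bound on $|Y(0)-Y^\pi(0)|$. Among $\cF_{s_l}$-measurable variables, $U_l^\circ$ is the best mean square approximation of $U^\pi$ on $[s_l,s_{l+1}]$. Lemma \ref{Lem_A}, applied conditionally on $\cF_{s_i}$, therefore gives
\[
\sum_{l\ge i}\e_{s_i}\int_{s_l}^{s_{l+1}}|U^\pi-U_l^\circ|^2\rd s\le CM^2(h+H).
\]
Since $h\le H$ and $|U_l^\circ-\overline U_l|\le CM\sqrt H$, we obtain \eqref{eq_reg}.
\end{proof}

\end{document}
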